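\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\discr}{Discr}
\newcommand{\ssl}{\mathrm{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UD}{\mathrm{UD}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{examples*}{Examples}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Images of homogeneous polynomials on real matrices]{The images of homogeneous non-commutative polynomials evaluated on real matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

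\begin{abstract}
Kaplansky asked which subsets of $M_n(K)$ are images of non-commutative polynomials. We study this question for homogeneous polynomials and $K=\R$. For every $n$ we determine all images that have the identity matrix as an interior point, and we reduce the description of all Zariski dense images to one further condition. This condition is made explicit for $n=2$ and $n=3$. For even $n$ we find an obstruction: when $n$ is a power of $2$, for instance, every non-central polynomial has a value without real eigenvalues and a non-scalar value that is diagonalizable over $\R$. The results answer both questions of Malev on semi-homogeneous polynomials evaluated on $M_2(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question, attributed to Kaplansky, of which subsets of $M_n(K)$ occur as the image $\Image p$ of a polynomial $p$ in non-commuting variables. Over a finite field the answer is due to Chuang \cite{Ch}: every conjugation invariant set containing $0$ occurs.

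Much less is known over infinite fields. Over an algebraically closed field of characteristic $0$, \v{S}penko \cite{S} realized by homogeneous polynomials the complements of certain invariant algebraic cones, including all hypersurfaces, with $0$ added. Kanel-Belov, Malev and Rowen \cite{BMR1,BMR2} listed the possible images of semi-homogeneous polynomials for $n=2$, and of trace zero ones for $n=3$. In these lists all Zariski dense images form a single case. For multilinear $p$ the L'vov--Kaplansky conjecture predicts that $\Image p$ is a vector space. Vitas \cite{V} recently proved this over $\mathbb C$ when $n$ is large compared with $\deg p$. See \cite{BMRY} for a survey.

Malev \cite{M} proved the conjecture for $M_2(\R)$ and gave a similar list for semi-homogeneous polynomials on $M_2(\R)$. He ended with two questions. Can a trace zero polynomial have discriminant of constant sign? Which Zariski dense sets are images? Over $\R$ the second question is the larger part of the problem, since a Zariski dense set can be very small.

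We answer both questions, and treat the second one for arbitrary $n\ge2$ (the terminology is explained in \S\ref{defs}). Throughout, $W$ is either $M_n=M_n(\R)$ or $\ssl_n=\ssl_n(\R)$, and $S^\circ$ is the Euclidean interior of $S$ in $W$.

\begin{theorem}\label{main}
A Zariski dense subset $S$ of $W$ is the image of a semi-homogeneous polynomial if and only if it is an invariant semialgebraic semi-cone containing $0$, and
\begin{enumerate}
\item[(i)] $S$ lies in the Euclidean closure of $S^\circ$;
\item[(ii)] $S$ is linked (for example, $S^\circ$ is connected);
\item[(iii)] $S^\circ\cup\{0\}$ contains the image of some polynomial that is not an identity of $M_n$.
\end{enumerate}
In this case $S$ is the image of a homogeneous polynomial. Condition {\rm(iii)} holds automatically if $I$ or $-I$ belongs to $S^\circ$.
\end{theorem}

So for every $n$, every connected open invariant semialgebraic semi-cone containing $I$ becomes an image once $0$ is added. This is a real counterpart of Chuang's theorem. The next result shows that (iii) cannot be dropped.

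\begin{theorem}\label{eigen}
Let $n=2^kn'$ with $n'$ odd, and let $p$ be any real polynomial. Suppose that the largest number of distinct complex eigenvalues of a value of $p$ on $M_n$ is even. Among the values attaining this number, one has at least $2^k$ real eigenvalues and one has at least $2^k$ non-real eigenvalues, counted with multiplicity.

If $n=2^k$, then every polynomial with a non-scalar value has a non-scalar value diagonalizable over $\R$, and a value without real eigenvalues.
\end{theorem}

For $n\le3$ we can make (iii) explicit, and this completes the classification of the Zariski dense images in these sizes. Let $u_\eps$ be the companion matrix of $z^n-\eps$. Consider the following conditions, in which $\phi$ is a commutative polynomial.
\begin{enumerate}
\item[(C)] There is $\phi\in\R[z]$ with $\phi(u_\eps)\in S^\circ$ for all small $\eps\ne0$.
\item[(D)] There is $\phi\in\R[t_1,t_2,t_3]$ such that
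$$\diag\big(\phi(t_1,t_2,t_3),\phi(t_2,t_3,t_1),\phi(t_3,t_1,t_2)\big)\in S^\circ$$
for all $t$ outside a proper algebraic subset of $\R^3$.
\end{enumerate}

\begin{theorem}\label{small}
In Theorem \ref{main}, condition {\rm(iii)} can be replaced by {\rm(C)} when $n=2$, and by ``{\rm(C)} or {\rm(D)}'' when $n=3$.
\end{theorem}

In two cases the answer can be read off on a circle. On $M_2$ put $\theta=\discr/\tr^2$. On $\ssl_3$ put $\theta=b^2/a^3$, where $z^3-az-b$ is the characteristic polynomial. Let $J(S)$ be the closure in $\PP^1(\R)=\R\cup\{\infty\}$ of the set of values of $\theta$ at the non-nilpotent points of $S^\circ$.

\begin{theorem}\label{arcs}
{\rm(a)} The images of semi-homogeneous polynomials on $M_2(\R)$ are exactly the following: $\{0\}$, $\R_{\ge0}I$, $\R_{\le0}I$, $\R I$, $\ssl_2$, the set $\ssl_2$ with its nonzero nilpotent elements removed, and the invariant semialgebraic semi-cones $S\ni0$ in $W=M_2$ that satisfy {\rm(i)} and for which $J(S)$ is connected and contains both positive and negative numbers.

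{\rm(b)} The images of semi-homogeneous polynomials that are Zariski dense in $\ssl_3(\R)$ are exactly the invariant semialgebraic semi-cones $S\ni0$ in $W=\ssl_3$ that satisfy {\rm(i)} and for which $J(S)$ is connected and contains either $\infty$ or all of $[0,4/27]$.
\end{theorem}

Thus the sets of trace zero matrices with non-negative, or non-positive, discriminant, which appear in the list of \cite[Theorem 2]{M}, never occur. The set of non-nilpotent trace zero matrices together with $0$, familiar from \cite{BMR1}, has to be added to that list.

Conditions (i) and (ii) are modeled on Fernando's characterization \cite{F} of the images of $\R^d$ under Nash maps. His theorem does not apply here, since our maps have to be polynomial and commute with conjugation. Removing traces by means of a central polynomial (Lemma \ref{poly}) is the device used in \cite{S}. Theorem \ref{eigen} combines Amitsur's specialization to twisted power series \cite{A} with a choice of ordering.

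\begin{rem}
The polynomials that we construct are far from multilinear, and we do not settle any new case of the L'vov--Kaplansky conjecture. For $n\ge4$ we have no explicit form of (iii) when $S^\circ$ contains no scalar matrix.
\end{rem}

\section{Definitions and basic preliminaries}\label{defs}

Polynomials in non-commuting variables have real coefficients and may have a constant term. Topological terms refer to the Euclidean topology unless we say otherwise. For semialgebraic sets and real closed fields we refer to \cite{BCR}.

\begin{definition}
A polynomial is {\it semi-homogeneous} if integer weights can be given to its variables so that all its monomials have the same nonzero total weight. A set of matrices is {\it invariant} if it is stable under conjugation by $\GL_n(\R)$, and is a {\it semi-cone} if it is stable under multiplication by positive numbers.
\end{definition}

The image of a semi-homogeneous polynomial is an invariant semi-cone containing $0$. It is semialgebraic by the Tarski--Seidenberg theorem.

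\begin{definition}
A polynomial curve $A\colon\R\to W$ {\it links} $S_1$ to $S_2$ if $A(\eps)\in S_1$ and $A(-\eps)\in S_2$ for all small $\eps>0$. An invariant semialgebraic set $S\subseteq W$ is {\it linked} if, whenever $S^\circ$ is the disjoint union of two nonempty open invariant sets, some polynomial curve links one to the other.
\end{definition}

\begin{definition}
A {\it parameter space} is a finite product of copies of $M_n$, $\ssl_n$ and $\R$. The group $\GL_n(\R)$ acts on it by conjugating the matrix factors. A {\it domain} is a nonempty subset $U=\{h\ne0\}$ of a parameter space, where $h$ is an invariant polynomial function. A {\it covariant} on $U$ is an equivariant rational map to a parameter space that is regular at every point of $U$. A covariant with values in $\R$ is an {\it invariant}.
\end{definition}

The least common denominator of a covariant has no zeros on $U$. It is invariant, because $\mathrm{PGL}_n$ has no nontrivial algebraic characters.

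Let $\UD$ be Amitsur's division algebra of degree $n$, the ring of central fractions of the algebra of generic matrices over $\R$ \cite[\S3.2]{Row}. Each of its elements is a covariant on some domain. A nonzero element takes invertible values on a smaller domain.

\begin{lemma}\label{poly}
If $F\colon U\to M_n$ is a covariant, then $\R_{\ge0}F(U)$ is the image of a homogeneous polynomial.
\end{lemma}
\begin{proof}
Let $U=\{h\ne0\}$ and let $h_1$ be the denominator of $F$. The polynomial map $Q=(hh_1)^2F$ is a positive multiple of $F$ on $U$ and vanishes elsewhere. Replace the scalar variables by traces of matrix variables, and the trace zero variables by trace zero parts of matrix variables. By \cite[Theorem 2.1]{P}, $Q$ is then a polynomial in the variables $x_i$ and the traces of their products. Choose an even $d>\deg Q$ and a new variable $x_0$. The map
$$Q_1=(\tr x_0)^d\,Q(x_1/\tr x_0,\dots,x_m/\tr x_0)$$
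is homogeneous of degree $d$ and vanishes when $\tr x_0=0$. There is a multilinear central polynomial $c$, which we write in new variables, such that $c\cdot\tr x$ agrees on $M_n$ with a multilinear polynomial \cite[1.4.12, 1.4.13]{Row}. Hence $c^{2d}Q_1$ is given by a homogeneous polynomial. Its image is a semi-cone, and so equals $\R_{\ge0}F(U)$.
\end{proof}

\begin{lemma}\label{wall}
Let $S\subseteq W$ be an invariant semialgebraic semi-cone. Some nonzero homogeneous invariant polynomial function $f$ on $W$, divisible by the discriminant, vanishes on the boundary of $S$.
\end{lemma}
\begin{proof}
The boundary is an invariant semialgebraic semi-cone with empty interior. Real matrices with the same squarefree characteristic polynomial are conjugate. Therefore the characteristic polynomials of the boundary points form a semialgebraic set with empty interior, and their coefficients satisfy a nontrivial polynomial equation. Regard it as an equation on $W$, take a nonzero homogeneous component, and multiply by the discriminant.
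\end{proof}

Given $S$, we fix such an $f$ and put $\Omega=S\setminus\{f=0\}$. The connected components of $\{f\ne0\}$ will be called {\it chambers}. There are finitely many, and each is a semi-cone. The set $\Omega$ is a union of chambers and is dense in $S^\circ$.

\begin{rem}\label{trunc}
Let $A(\eps)$ and $B(\eps)$ be analytic curves in $W$. If $f(A(\eps))$ has finite order $j$ at $0$ and $A\equiv B\pmod{\eps^{j+1}}$, then $A(\eps)$ and $B(\eps)$ lie in the same chamber for small $\eps\neq0$. Indeed, $f$ has no zero on the segment between them.
\end{rem}

\begin{rem}\label{noroot}
The polynomial $1+c_1t+\dots+c_Dt^D$ has no zero in $[0,\tau(c)]$, where $\tau(c)=(1+D+\sum c_j^2)^{-1}$, because $\tau(c)\sum|c_j|<1$.
\end{rem}

A {\it path of degree $\le M$} is the restriction to $[0,1]$ of a polynomial curve of degree at most $M$.

\begin{lemma}\label{core}
Let $f\neq0$ be a polynomial function on $W$. There are a number $M$ and a compact set $K\subseteq\{f\ne0\}$ such that every $A$ with $\|A\|\le1$ and $f(A)\ne0$ is joined to $K$ by a path of degree $\le M$ in $\{f\ne0\}$.
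\end{lemma}
\begin{proof}
By Hironaka's theorem \cite{H} there is a proper surjective analytic map $\pi$ from a real analytic manifold to $W$ such that $f\circ\pi$ is locally a monomial times a unit. The preimage of the unit ball is compact. Cover it by finitely many coordinate cubes $|y_i|\le1$ such that this monomial form holds near the cube $|y_i|\le2$. It suffices to treat one cube and, after changing signs, the points $A=\pi(y)$ with $0\le y_i\le1$.

Let $k$ be the degree of the monomial, put $\gamma_y(t)=\pi(y_1+t,y_2+t,\dots)$, and let $\Gamma_y$ be the Taylor polynomial of $\gamma_y$ of degree $k$ at $t=0$. For $0\le t\le1$ we have
$$|f(\gamma_y(t))|\ge ct^k,\qquad |f(\Gamma_y(t))-f(\gamma_y(t))|\le Ct^{k+1},$$
with positive constants independent of $y$. Hence $|f(\Gamma_y(t))|\ge ct^k/2$ on a fixed interval $[0,t_0]$. Also $\Gamma_y(0)=A$. The points $\Gamma_y(t_0)$ form a compact subset of $\{f\ne0\}$, as required.
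\end{proof}

\section{Images of homogeneous polynomials}\label{general}

We prove Theorem \ref{main} by enlarging a given covariant. One construction spreads its values through a chamber, a second one reaches new chambers, and a third one adds boundary points. We start with the first.

\begin{lemma}\label{spread}
Let $f$ be an invariant polynomial function on a parameter space $V$, let $F\colon U\to\{f\ne0\}\subseteq V$ be a covariant, and let $M\ge1$. There is a covariant whose values are exactly the endpoints of the paths of degree $\le M$ in $\{f\ne0\}$ that start in $F(U)$.
\end{lemma}
\begin{proof}
With new variables $z_1,\dots,z_M\in V$ put $\Gamma(t)=F+tz_1+\dots+t^Mz_M$. For an even $D\ge\max(2,M\deg f)$ write
$$g(t)=f(\Gamma(t))/f(F)=1+c_1t+\dots+c_Dt^D.$$
The $c_j$ are invariants. As further scalar variables take $\eta\ne0$ and the coefficients of polynomials $P(t)$ and $Q(t)$ of degrees $\le D/2$ and $\le D/2-1$. Let $\psi_0,\dots,\psi_D$ be the coefficients of
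$$\psi(t)=g(t)-\eta^2-P(t)^2-t(1-t)Q(t)^2,$$
and put
$$\kappa=\frac{(D+1)\sum\psi_j^2}{\eta^4},\qquad T=\frac1{1+\kappa\,(D+\sum c_j^2)}\in(0,1].$$
We claim that the covariant $\Gamma(T)$ has the required values.

If $\kappa<1$, then $|\psi|<\eta^2$ on $[0,1]$, so $g>0$ on $[0,1]$. If $\kappa\ge1$, then $T\le\tau(c)$, so $g>0$ on $[0,T]$ by Remark \ref{noroot}. In both cases $\Gamma(T)$ is the endpoint of an admissible path.

Conversely, suppose that $g>0$ on $[0,1]$, and choose $\eta\neq0$ with $g\ge\eta^2$ there. By the Markov--Luk\'acs theorem \cite[\S1.21]{Sz}, a polynomial of degree $\le D$ that is non-negative on $[0,1]$ equals $P^2+t(1-t)Q^2$ for some $P,Q$ as above. So we can make $\psi=0$. Then $T=1$, and the value is $\Gamma(1)$.
\end{proof}

The other two constructions need matrix units. These do not exist among covariants, since $\UD$ is a division algebra. They do exist to any given order along a suitable hypersurface.

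For a domain $U$, let $\Lambda$ be the algebra of covariants $U\to M_n$, and let $C\subseteq\Lambda$ be the algebra of invariants. A {\it real point} of a commutative $\R$-algebra $\OO$ is a homomorphism $\chi\colon\OO\to\R$. Every unital homomorphism $M_n(\OO)\to M_n(\R)$ is conjugate to the one induced by a real point.

\begin{lemma}\label{units}
Let $\OO$ be a finitely generated commutative $\R$-algebra that has a real point, and let $N\ge1$. There are a domain $U$, an invariant $s$ on $U$, and a unital homomorphism $\varphi\colon M_n(\OO)\to\Lambda/s^N\Lambda$ such that:
\begin{enumerate}
\item[(a)] $s$ takes both signs in every neighborhood of each of its zeros;
\item[(b)] for each real point $\chi$ of $\OO$ there is a zero of $s$ at which the value of $\varphi$ is conjugate to the homomorphism induced by $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume first that
\begin{equation}\label{piece}
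\OO=\R[v_1,\dots,v_l,\lambda][1/d]/(g),
\end{equation}
where $g$ is monic in $\lambda$ and $g_\lambda=\partial g/\partial\lambda$ divides $d$. Take variables $v\in\R^l$ and $z,y\in M_n$, and put
$$w=g(v,z),\quad s=\det w,\quad e=\frac{\adj w}{\tr\adj w},\quad \ell=\tr(ez),\quad G=\big(\tr(ey^{a+b-2})\big)_{a,b=1}^n.$$
Let $U$ be the set on which $\tr\adj w$, $d(v,\ell)$ and $\det G$ are nonzero. Given a real point $(v,\lambda)$ of $\OO$, choose $\mu$ with $g(v,\mu)\ne0$. Let $z=\diag(\lambda,\mu,\dots,\mu)$ and let $y$ be the matrix of an $n$-cycle. Then $s=0$, $e=e_{11}$, $\ell=\lambda$, and $G$ is a permutation matrix. In particular this point lies in $U$.

All $2\times2$ minors of $\adj w$ are divisible by $\det w$. Hence, modulo $s\Lambda$,
$$exe\equiv\tr(ex)\,e\qquad(x\in\Lambda).$$
Since $e$ commutes with $z$, this gives $e^2\equiv e$ and $ez\equiv\ell e$. So $g(v,\ell)e\equiv ew\equiv0$, and taking traces we get $g(v,\ell)\equiv0$. Thus $\lambda\mapsto\ell$ defines a homomorphism $\OO\to C/sC$. It lifts to $C/s^NC$ by Newton's method, because $g_\lambda(v,\ell)$ is invertible.

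By the same congruence, the elements
$$E_{ab}=\sum_c(G^{-1})_{bc}\,y^{a-1}e\,y^{c-1}$$
satisfy $E_{ab}E_{a'b'}\equiv\delta_{ba'}E_{ab'}$. Also $\tr E_{aa}=1$. An idempotent matrix of trace zero over a commutative $\R$-algebra is zero, so $\sum E_{aa}\equiv1$. Matrix units lift modulo a nilpotent ideal, so we obtain matrix units in $\Lambda/s^N\Lambda$. Together with the map $\OO\to C/s^NC$ they define $\varphi$.

The points exhibited above give (b). At a zero of $s$, the derivative of $s$ along $z\mapsto z+tI$ is $g_\lambda(v,\ell)\tr\adj w\ne0$, which gives (a).

Now let $\OO$ be arbitrary. By the primitive element theorem, every irreducible closed subvariety of $\operatorname{Spec}\OO$ has a nonempty open subset with coordinate ring of the form \eqref{piece}. By Noetherian induction there are finitely many homomorphisms $\OO\to\OO_j$ to algebras of this form, each with a real point, such that every real point of $\OO$ factors through one of them. Construct $U_j,s_j,\varphi_j$ in disjoint sets of variables. Let $U\subseteq\prod U_j$ be given by $s_i^2+s_j^2\ne0$ for $i\ne j$, and let $s=\prod s_j$. The $s_j$ are pairwise comaximal in $C$, so $\Lambda/s^N\Lambda=\prod\Lambda/s_j^N\Lambda$. The $\varphi_j$ combine to give $\varphi$, and (a) and (b) are preserved.
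\end{proof}

\begin{lemma}\label{cross}
Let $S,f,\Omega$ be as in \S\ref{defs}, and let $F\colon U\to\Omega$ be a covariant. Let $\Omega_1$ be the union of the chambers that meet $F(U)$, and let $\Omega_2=\Omega\setminus\Omega_1$. If a polynomial curve $A$ links $\Omega_1$ to $\Omega_2$, then some covariant with values in $\Omega$ meets more chambers than $F$.
\end{lemma}
\begin{proof}
Both $\Omega_1$ and $\Omega_2$ are invariant. Let $j$ be the order of $f(A(\eps))$ at $0$, and fix an even $N>j$. Lemma \ref{units} with $\OO=\R$ gives a domain $U_0$, an invariant $s$, and covariants $E_{ab}$ that are matrix units modulo $s^N$. Let $H=\sum A_{ab}(s)E_{ab}$, or its trace zero part if $W=\ssl_n$. On $W\times U_0\times\R$ define
$$\Psi(B,P,\lambda)=s(P)^NB+\lambda^2H(P),\qquad \tilde f=f(\Psi)/s^j.$$

Let $P_0$ be a zero of $s$. Choose a vector $\xi$ with $E_{11}(P_0)\xi\ne0$, and let $g$ be the matrix with columns $E_{11}\xi,\dots,E_{n1}\xi$. It is invertible near $P_0$, and $E_{ab}g\equiv ge_{ab}\pmod{s^N}$. Therefore, for $P$ near $P_0$,
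$$g^{-1}\Psi g\equiv\lambda^2A(s)\pmod{s^N}.$$
It follows that $\tilde f$ is regular, and that $\tilde f(B,P_0,\lambda)\neq0$ exactly when $\lambda\ne0$. Near such a point and for $s\ne0$, the matrices $g^{-1}\Psi g$ and $\lambda^2A(s)$ lie in the same chamber, as in Remark \ref{trunc}. So near such a point
\begin{equation}\label{sides}
\Psi\in\Omega_1\ \text{ if }s>0,\qquad \Psi\in\Omega_2\ \text{ if }s<0.
\end{equation}
Consequently the set
$$\tilde\Omega=\{\tilde f\ne0\}\cap\big(\{s=0\}\cup\Psi^{-1}(\Omega)\big)$$
is open and closed in the domain $\{\tilde f\ne0\}$.

The covariant $\tilde F(x,P)=(F(x),P,0)$, defined for $s(P)\ne0$, takes its values in $\tilde\Omega$. Choose $P_+,P_-$ close to $P_0$ with $s(P_+)>0>s(P_-)$. We join $(0,P_-,1)$ to a value of $\tilde F$ inside $\{\tilde f\neq0\}$. First move to $(0,P_+,1)$, staying near $(0,P_0,1)$. Next follow
$$\lambda\mapsto\big((1-\lambda^2)H(P_+)/s(P_+)^N,\ P_+,\ \lambda\big)$$
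from $\lambda=1$ to $\lambda=0$. Along this curve $\Psi$ is constant. The first coordinate now lies in $\Omega_1$, and we move it within its chamber to a value of $F$.

This route can be replaced by a polygonal one. Repeated use of Lemma \ref{spread} then gives a covariant $\tilde F'$ with values in $\tilde\Omega$, which takes all values of $\tilde F$ and also the value $(0,P_-,1)$. Restrict it to the domain where $s\circ\tilde F'\ne0$. Then $\Psi\circ\tilde F'$ has values in $\Omega$ and meets every chamber of $\Omega_1$. It meets $\Omega_2$ by \eqref{sides}.
\end{proof}

The next statement does not assume density. It shows that an image can be enlarged at will within its closure.

\begin{prop}\label{boundary}
Let $p$ be a homogeneous polynomial of degree $d>0$, and let $S$ be an invariant semialgebraic semi-cone with $\Image p\subseteq S\subseteq\overline{\Image p}$. Then $S$ is the image of a homogeneous polynomial.
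\end{prop}
\begin{proof}
Let $p$ have $m$ variables. For $k\ge1$ let $S_k$ be the set of matrices $A$ for which there is a polynomial curve $x(\eps)$ in $M_n^m$ of degree $\le2k$ with
\begin{equation}\label{jet}
p(x(\eps))\equiv\eps^{dk}A\pmod{\eps^{dk+1}}.
\end{equation}
These sets are semialgebraic and increase with $k$.

Let $R\supseteq\R$ be any real closed field, and let $A$ lie in the closure of $p(M_n(R)^m)$. By semialgebraic choice there is a semialgebraic germ $x(t)$, $t>0$, with $p(x(t))\to A$ as $t\to0$. Expand it in a Puiseux series, substitute a power of $\eps$ for $t$, truncate, and multiply by a large power of $\eps$. This shows that $A$ satisfies the formula defining some $S_k$. As $R$ is arbitrary, the compactness theorem of first order logic gives one $k$ with $\overline{\Image p}\subseteq S_k$.

For this $k$, the pairs $(x,A)$ with $A\in S$ that satisfy \eqref{jet} form a semialgebraic set. It is therefore the projection of a real algebraic set $Z$. Let $\OO$ be the ring of polynomial functions on $Z$. We may regard $x$ as an element of $M_n(\OO)[\eps]^m$ and $A$ as an element of $M_n(\OO)$. Then \eqref{jet} holds over $\OO$, and the values of $A$ at the real points of $\OO$ are exactly the elements of $S$.

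Apply Lemma \ref{units} with $N=dk+1$. Apply $\varphi$ to the coefficients of $x$, substitute $s$ for $\eps$, and lift the result to $X\in\Lambda^m$. Let $\tilde A\in\Lambda$ be a lift of $\varphi(A)$. With a new variable $x'\in M_n^m$ we have
$$p(X+s^Nx')\equiv s^{dk}\tilde A\pmod{s^{dk+1}}.$$
Hence $F=s^{-dk}p(X+s^Nx')$ is a covariant. Where $s\ne0$ it equals $p(s^{-k}X+s^{N-k}x')\in\Image p$. Where $s=0$ it equals $\tilde A$, and by Lemma \ref{units}(b) its values there are exactly the elements of $S$. So the set of values of $F$ is $S$, and Lemma \ref{poly} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S=\Image p$ is Zariski dense in $W$. The domain $\{f\circ p\ne0\}$ is dense and is mapped into $\Omega\subseteq S^\circ$. This gives (i), and by Lemma \ref{poly} also (iii). For (ii), let $S^\circ=S_1\sqcup S_2$, and choose points of this domain that are mapped to $S_1$ and to $S_2$. All but finitely many points of the segment between them are mapped into $S^\circ$. At one of the exceptional points the image of the segment passes from $S_1$ to $S_2$, and this gives the linking curve.

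Conversely, assume (i), (ii) and (iii), and let $p_0$ be the polynomial in (iii). If $\pm I\in S^\circ$, we may take $p_0=\pm1$. On the domain $\{\det p_0\ne0\}$ the values of $p_0$ lie in $S^\circ$. With a new variable $z\in W$ write
$$f(p_0+tz)=a\,t^j(1+c_1t+\dots+c_Dt^D),$$
where $a$ is a nonzero invariant. Where $a\det p_0\ne0$, the matrices $p_0+tz$ with $0<t\le\tau(c)$ lie in one chamber, by Remark \ref{noroot}, and they lie in $S$ for small $t$. So $p_0+\tau(c)z$ is a covariant with values in $\Omega$.

Among the covariants with values in $\Omega$, choose $F\colon U\to\Omega$ meeting the largest number of chambers. Define $\Omega_1,\Omega_2$ as in Lemma \ref{cross}, and suppose that $\Omega_2\ne\emptyset$. If $\overline\Omega_1\cap\overline\Omega_2$ meets $S^\circ$, then some ball in $S$ meets both $\Omega_1$ and $\Omega_2$, and a line through this ball links $\Omega_1$ to $\Omega_2$. Otherwise the sets $S_i=S^\circ\cap\overline\Omega_i$ are open and invariant and partition $S^\circ$, so some curve $A$ links them. For small $\eps>0$, the distances from $A(\eps)$ and $A(-\eps)$ to the complements of $S_1$ and $S_2$, respectively, are positive semialgebraic functions. Hence they exceed a power of $\eps$. Choose $B$ with $f(B)\ne0$. For large $N$ the curve $A(\eps)+\eps^NB$ still links $S_1$ to $S_2$, and $f$ does not vanish identically on it. So it links $\Omega_1$ to $\Omega_2$. In both cases Lemma \ref{cross} contradicts the choice of $F$.

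Thus $F(U)$ meets every chamber of $\Omega$. Take $M$ and $K$ from Lemma \ref{core}. The points that can be reached from $F(U)$ by at most $j$ consecutive segments in $\Omega$ form an open set. These open sets increase with $j$ and exhaust $\Omega$, so one of them contains the compact set $K\cap\Omega$. Apply Lemma \ref{spread} $j$ times in degree $1$ and once in degree $M$. We obtain a covariant whose values lie in $\Omega$ and include all elements of $\Omega$ of norm at most $1$. By Lemma \ref{poly}, $\Omega\cup\{0\}$ is the image of a homogeneous polynomial. By (i) we have $S\subseteq\overline\Omega$, so Proposition \ref{boundary} applies.
\end{proof}

\section{Real and non-real eigenvalues}

Let $n=2^kn'$ with $n'$ odd. Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator, and order $\Gamma=\Z_{(2)}^{2k}$ lexicographically. Let $D$ be the Malcev--Neumann division ring of series $\sum_{g\in\Gamma}c_gu^g$ with real coefficients and well-ordered support, where
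$$u^gu^h=(-1)^{g_1h_{k+1}+\dots+g_kh_{2k}}\,u^{g+h}.$$
The exponent of $-1$ is read modulo $2$. The center $E$ of $D$ consists of the series supported on $2\Gamma$, and $D$ has degree $2^k$. The commutation of monomials defines a nondegenerate alternating form on $\Gamma/2\Gamma=\mathbb F_2^{2k}$.

The field $E$ is Henselian with residue field $\R$. So by Ostrowski's theorem the degree of a finite extension of $E$ is the product of its ramification index and its residue degree. As $2\Gamma$ is divisible by all odd numbers, this degree is a power of $2$.

\begin{lemma}\label{orders}
Let $L$ be a field with $E\subsetneq L\subseteq D$. There are real closures $R_1$ and $R_2$ of $E$, both splitting $D$, such that $L\otimes_ER_1$ is a product of copies of $R_1$, while $L\otimes_ER_2$ is a product of copies of $R_2(\sqrt{-1})$.
\end{lemma}
\begin{proof}
The valuation of $D$ restricts to $L$, with residue field $\R$ and some value group $\Gamma_L$. So $\Gamma_L/2\Gamma$ has order $[L:E]=2^j$, where $j\ge1$. This subspace is isotropic, because leading terms of commuting series commute. Choose $g_1,\dots,g_k,h_1,\dots,h_k\in\Gamma$ representing a symplectic basis of $\Gamma/2\Gamma$, with $g_1,\dots,g_j\in\Gamma_L$. Put $a_i=(u^{g_i})^2$ and $b_i=(u^{h_i})^2$. Then $D$ is the tensor product of the quaternion algebras $(a_i,b_i)_E$.

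For $i\le j$ take $z\in L$ with leading term $u^{g_i}$. The element $z^2/a_i$ has leading term $1$, so it is a square in the Henselian field $L$. The $a_i$ are independent modulo squares of $E$, and therefore $L=E(\sqrt{a_1},\dots,\sqrt{a_j})$.

Every character $\chi\colon2\Gamma\to\{\pm1\}$ defines an ordering of $E$, in which a series with leading term $cu^g$ has the sign of $c\chi(g)$. The elements $2g_i,2h_i$ form a basis of $2\Gamma/4\Gamma$, so the signs of the $a_i$ and $b_i$ can be prescribed freely. For $R_1$ make them all positive. For $R_2$ make only $a_1$ negative. In both cases every $b_i$ is positive, so $D$ splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Let $r$ be the degree of $p$ over the center of $\UD$. The characteristic polynomial of $p$ is the $(n/r)$-th power of its separable minimal polynomial. So $r$ is the number in the statement. On a nonempty Zariski open set of arguments, the value of $p$ is diagonalizable over the algebraic closure and has $r$ eigenvalues, each of multiplicity $n/r$.

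The algebra $M_{n'}(D)$ is central simple of degree $n$ over the infinite field $E$. Hence it is Zariski dense in $M_n(\bar E)$, and $p$ has a value $A\in M_{n'}(D)$ of the kind just described. Write $E[A]$ as a product of fields $L_i$. Its idempotents decompose $D^{n'}$ into subspaces $D^{n_i}$, and
$$[L_i:E]\cdot n/r=2^kn_i.$$
Some $n_i$ is odd. Put $L=L_i$ for this $i$. Since $r$ is even, the displayed equation shows that $[L:E]$ is even. The dimension over $D$ of the simple $L\otimes_ED$-module divides both $n_i$ and $[L:E]$, and the latter is a power of $2$. So this dimension is $1$, which means that $L$ embeds in $D$.

Take $R_1,R_2$ from Lemma \ref{orders}. Then $A$ is a value of $p$ on each of $M_n(R_1)$ and $M_n(R_2)$. The factor $L$ accounts for $2^kn_i\ge2^k$ eigenvalues of $A$. In the first case all of them lie in $R_1$, and in the second case none lies in $R_2$. The existence of such values is a first order statement with real parameters, so it holds over $\R$ by Tarski's principle.

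If $n=2^k$ and $p$ has a non-scalar value, then $r>1$ divides $n$ and is even. The values found above give the last assertion.
\end{proof}

\section{Images of semi-homogeneous polynomials evaluated on $2\times2$ and $3\times3$ matrices}

\begin{proof}[Proof of Theorem \ref{small}]
We first show that each of (C) and (D) implies (iii). By Lemma \ref{poly} it is enough to find a covariant with values in $S^\circ$. The algebra $\UD$ is cyclic: this is clear for $n=2$, and is Wedderburn's theorem \cite{W} for $n=3$. So it contains a cyclic maximal subfield $L$, with Galois group generated by $\sigma$, and an element $u$ with characteristic polynomial $z^n-\beta$, where $\beta\ne0$.

Assume (C). For a small constant $\delta>0$, all values of $u'=\delta u/(1+\beta^2)$ on the domain $\{\beta\neq0\}$ are conjugate to matrices $u_\eps$ with small $\eps\ne0$. So $\phi(u')$ has values in $S^\circ$.

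Assume (D), with the exceptional set inside $\{q=0\}$ for some polynomial $q\ne0$. The automorphisms of $L$ are algebraically independent, so there is a non-central $a\in L$ with $q(a,\sigma a,\sigma^2a)\ne0$. The discriminant of $a$ is a nonzero square in the center. Hence, on a suitable domain, $a$ has three distinct real eigenvalues. The element $\sigma a$ is a polynomial in $a$ with the same characteristic polynomial, and $\sigma a-a$ is invertible. So after shrinking the domain, the values of $a,\sigma a,\sigma^2a$ are simultaneously conjugate to
$$\diag(t_1,t_2,t_3),\quad\diag(t_2,t_3,t_1),\quad\diag(t_3,t_1,t_2)$$
with $t$ real and $q(t)\ne0$. Thus $\phi(a,\sigma a,\sigma^2a)$ has values in $S^\circ$.

Conversely, let $S=\Image p$ be Zariski dense in $W$. Suppose that $n=2$. By Theorem \ref{eigen}, $\discr p$ takes both signs. Restricting $p$ to a suitable line, we get a polynomial curve $A(\eps)$ in $S$ such that $f(A(\eps))\not\equiv0$ and $\discr A(\eps)$ has the sign of $\eps$ near $0$. Write $\tr A=2c(\eps)$ and $\discr A=4\eps\,b(\eps)^2$, with $b$ real analytic. For small $\eps\neq0$, $A(\eps)$ is conjugate to $c(\eps)+b(\eps)u_\eps$. Truncate $b$, using Remark \ref{trunc}. Since $\eps I=u_\eps^2$, this gives (C).

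Suppose that $n=3$. Let $\Pi$ be the matrix of a $3$-cycle, and substitute
$$x_i=y_{i0}+\eta\,y_{i1}\Pi+\eta^2y_{i2}\Pi^2,$$
where the $y_{ij}$ are diagonal. Then $p$ becomes $P(y,\eta)=\sum_k\eta^kd_k(y)\Pi^k$, with $d_k$ diagonal. The characteristic polynomial of $P$ depends on $\eta$ only through $\eta^3$. For $\eta\ne0$ the $x_i$ are arbitrary, so $f(P)$ has a finite order $j$ in $\eta$. Let $\rho$ denote conjugation of all the $y_{ij}$ by $\Pi$. It permutes the three entries of each $d_k$ cyclically. Separating the initial scalar terms, write
$$P=c(y,\eta^3)I+\eta^e\big(d_e(y)\Pi^e+O(\eta)\big),$$
where $d_e\Pi^e$ is not identically scalar.

If $3\nmid e$, then no entry of $d_e$ vanishes identically. Fix $y$ with $\det d_e(y)\ne0$ and $f(P(y,\cdot))\not\equiv0$. The eigenvalues of $d_e\Pi^e$ are the three cube roots of $\det d_e$. So $P$ has a real analytic eigenvalue $\lambda(\eta)=c+\eta^e\sqrt[3]{\det d_e}+\cdots$, and its three eigenvalues are $\lambda(\zeta\eta)$ with $\zeta^3=1$. For small $\eps=\eta^3\ne0$, $P$ is therefore conjugate to $\lambda(u_\eps)$. Truncating $\lambda$ gives (C).

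If $3\mid e$, then the entries of $d_e$ are pairwise distinct polynomials. By Hensel's lemma the eigenvalues of $P$ are series $\lambda_1,\lambda_2,\lambda_3\in\R(y)[[\eta]]$, permuted cyclically by $\rho$. They converge for small $\eta$ whenever the entries of $d_e(y)$ are distinct. Let $\Delta(y,\eta)$ be the truncation of $\diag(\lambda_1,\lambda_2,\lambda_3)$ modulo $\eta^{j+1}$. By Remark \ref{trunc}, for each $y$ outside a proper algebraic set, $\Delta(y,\eta)\in\Omega$ for small $\eta>0$. Write
$$f(\Delta)=a(y)\,\eta^j\big(1+c_1(y)\eta+\dots+c_D(y)\eta^D\big).$$
The $c_k$ are $\rho$-invariant. By Remark \ref{noroot}, $\Delta(y,\tau(c(y)))$ lies in $\Omega$ for all $y$ outside a proper algebraic set. Put $y_{ij}=g_{ij}(\diag(t_1,t_2,t_3))$, where the polynomials $g_{ij}$ are chosen by interpolation so that $t=(1,2,3)$ gives a point outside that set. Multiplying by the square of a cyclically invariant denominator, we obtain (D).

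All the truncations above preserve the condition of trace zero.
\end{proof}

From now on $W$ is $M_2$ or $\ssl_3$. Put $\omega=\tr$ in the first case and $\omega=\det$ in the second. Apart from finitely many values of $\theta$, a matrix is determined by $\theta$ and the sign of $\omega$, up to conjugation and a positive factor. Replacing $A$ by $-A$ preserves $\theta$ and changes the sign of $\omega$.

\begin{rem}\label{signs}
Let $S_1,S_2$ be open invariant semialgebraic semi-cones. Let $B$ be a polynomial curve along which $\theta$ is not constant. Suppose that $\theta(B(\eps))\in J(S_1)$ and $\theta(B(-\eps))\in J(S_2)$ for small $\eps>0$. By the preceding paragraph, one of the four curves $\pm B(\eps)$, $\pm\eps B(\eps)$ links $S_1$ to $S_2$.
\end{rem}

\begin{lemma}\label{conn}
An invariant semialgebraic semi-cone $S\subseteq W$ with nonempty interior is linked if and only if $J(S)$ is connected.
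\end{lemma}
\begin{proof}
Let $J(S)$ be the disjoint union of nonempty closed sets $J_1,J_2$. Then $S^\circ$ contains no nilpotent matrix, since $\theta$ takes all values near such a matrix. So the open invariant sets $S^\circ\cap\theta^{-1}(J_i)$ partition $S^\circ$. No polynomial curve links them, because a rational function of $\eps$ has the same limit in $\PP^1(\R)$ from both sides.

Conversely, let $J(S)$ be connected and let $S^\circ=S_1\sqcup S_2$. The sets $J(S_i)$ are finite unions of nondegenerate closed arcs, and they have a common point $\theta_0$. One of the functions $\theta_0\pm\eps$, $\theta_0\pm\eps^2$ (or $\pm\eps^{-1}$, $\pm\eps^{-2}$ if $\theta_0=\infty$) lies in $J(S_1)$ for small $\eps>0$ and in $J(S_2)$ for small $\eps<0$. Call it $\vartheta$. The companion matrix of $z^2-z+(1-\vartheta)/4$, respectively of $z^3-\vartheta z-\vartheta^2$, has $\theta=\vartheta$. Clear denominators and apply Remark \ref{signs}.
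\end{proof}

\begin{proof}[Proof of Theorem \ref{arcs}]
(a) If all values of $p$ are scalar, then $\Image p$ is one of the first four sets. They are realized by the standard identity of degree $4$, by $\pm[x,y]^4$, and by $[x,y]^2$.

Otherwise $\discr p$ takes both signs, by Theorem \ref{eigen}. If $\tr p=0$ identically, it follows that the invariant semi-cone $\Image p$ contains every non-nilpotent element of $\ssl_2$. The nonzero nilpotent matrices form one conjugacy class, so two possibilities remain. They are realized by $[x,y]$ and $[x,y]^3$. If $\tr p$ is not identically zero, then $\theta\circ p$ is not constant, and $\Image p$ is Zariski dense in $M_2$.

By Theorem \ref{small} and Lemma \ref{conn}, it remains to compare (C) with the sign condition when $J=J(S)$ is connected. Assume (C). By Theorem \ref{small} and the sign change of $\discr p$ just noted, $J$ contains numbers of both signs. Conversely, if $J$ contains numbers of both signs, then it contains a neighborhood of $0$ or of $\infty$. We have $\theta(1+u_\eps)=\eps$ and $\theta(\eps+u_\eps)=1/\eps$. Remark \ref{signs} with $S_1=S_2=S^\circ$ now gives (C).

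(b) We show that (C) is equivalent to $\infty\in J$, and that (D) is equivalent to $[0,4/27]\subseteq J$. If $S=\ssl_3$ all four statements hold, so assume that $0\notin S^\circ$.

In (C) the lowest exponent occurring in $\phi$ is prime to $3$, because $\phi(u_\eps)$ has trace zero. Hence $\theta(\phi(u_\eps))\to\infty$. Conversely, suppose that $\infty\in J$, so that $J$ contains an arc ending at $\infty$. For $B=u_\eps\pm\eps u_\eps^2$ we have
$$1/\theta(B)=\pm27\eps^4/(1\pm\eps^4)^2.$$
For a suitable sign, Remark \ref{signs} gives (C).

Let $\mathfrak t$ be the plane of trace zero diagonal matrices. The values of $\theta$ on $\mathfrak t\setminus\{0\}$ fill $[0,4/27]$. Condition (D) gives a rational map from $\R^3$ to the circle $\PP(\mathfrak t)$. The closure of its image is connected, as one sees by restricting to lines. It is also stable under a rotation of order $3$. So it is the whole circle, and $[0,4/27]\subseteq J$. Conversely, assume this inclusion. Choose a nonzero polynomial $w$ in one variable such that, for all but finitely many $\vartheta\in[0,4/27]$, the set $S^\circ$ contains the matrices with $\theta=\vartheta$ whose determinant has the sign of $w(\vartheta)$. Let $B$ be the trace zero part of $\diag(t_1,t_2,t_3)$. Then $w(\theta(B))\det(B)\,B$, multiplied by the square of its denominator, satisfies (D).
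\end{proof}

\begin{examples*}
Fix $0<\alpha\le\pi/2$. The matrices whose eigenvalues all lie in the open sector $|\arg z|<\alpha$ form an open invariant semialgebraic semi-cone, which is star-shaped about $I$. By Theorem \ref{main}, for every $n$ this set together with $0$ is the image of a homogeneous polynomial. So is every invariant semialgebraic semi-cone between it and its closure that contains $0$.

The set of matrices whose eigenvalues are all real satisfies (i) and (ii) for every $n$. For $n=3$ it satisfies (D) with $\phi=t_1$, so it is the image of a homogeneous polynomial. For even $n$ it is not the image of any polynomial, by Theorem \ref{eigen}. We do not know whether it is an image for every odd $n$.
\end{examples*}

\end{document}
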